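\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ba}{\mathbf a}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\title{Extremal overlaps of random graph colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Moore's conjecture that the second moment exponent for $k$-colourings of a sparse random graph is maximised by a convex combination of the identity matrix and the flat matrix. A variance inequality for the columns and an interpolation argument for the rows reduce the problem to rows with two distinct entries. It follows that, for every $k\geq3$, the random graph $G(n,d/n)$ is asymptotically almost surely $k$-colourable when $d\leq(2k-1)\ln k-\frac52$.
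\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A $k$-colouring of a graph on $n$ vertices is \emph{balanced} if all colour classes have $n/k$ elements. The \emph{overlap} of two balanced colourings is the $k\times k$ matrix $A=(A_{ij})$ for which $A_{ij}n/k$ vertices receive colour $i$ in the first colouring and colour $j$ in the second. This matrix is \emph{doubly stochastic}: its entries are nonnegative, and every row and column sums to $1$. We determine the overlaps that dominate the expected number of pairs of proper balanced colourings of a random graph with average degree $d$.

Throughout, $k\geq3$ and $r=k-1$. For a doubly stochastic matrix $A$, put
\[
I(A)=\frac1k\sum_{i,j}A_{ij}\ln(kA_{ij}),\qquad V(A)=\sum_{i,j}A_{ij}^2-1,
\]
with $0\ln0=0$. The \emph{second moment exponent} is
\begin{equation}\label{eq:Phi}
\Phi_d(A):=\frac d2\ln\Big(1+\frac{V(A)}{r^2}\Big)-I(A).
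\end{equation}
It vanishes at the \emph{flat matrix} $J$, all of whose entries are $1/k$.

Moore conjectured\footnote{The conjecture is recorded in \cite[Section~7]{AM}, where the form of the maximisers is not written out. We use the customary formulation; compare~\cite{BMNN}.} that, whatever the value of $d$, the maximum of $\Phi_d$ is attained at one of the matrices
\[
A_\theta:=\theta\,\mathrm{Id}+(1-\theta)J,\qquad 0\leq\theta\leq1.
\]
For these, $V(A_\theta)=r\theta^2$, while $I(A_\theta)$ equals
\[
D(\theta):=\frac1k(1+r\theta)\ln(1+r\theta)+\frac rk(1-\theta)\ln(1-\theta).
\]

\medskip
We show that this is so, and that there are no other maximisers up to relabelling the colours.

\begin{theorem}\label{th:main}
Let $k\geq3$ and $d>0$. Every maximiser of $\Phi_d$ among doubly stochastic matrices is obtained from some $A_\theta$ by permuting the columns. The same holds for
\begin{equation}\label{eq:Philambda}
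\Phi_{d,\lambda}(A):=\frac d2\ln\big(1+\lambda^2V(A)\big)-I(A)
\end{equation}
whenever $0<|\lambda|\leq1/r$.
\end{theorem}

In particular, $J$ maximises $\Phi_d$ exactly when $d$ is at most
\begin{equation}\label{eq:dk}
d_k:=\inf_{0<\theta\leq1}\frac{2D(\theta)}{\ln(1+\theta^2/r)}.
\end{equation}
This has the following consequence for the binomial random graph. We write a.a.s.\ for `with probability tending to $1$ as $n\to\infty$'.

\begin{theorem}\label{th:colour}
Let $k\geq3$. If $d<d_k$, then $G(n,d/n)$ is a.a.s.\ $k$-colourable. Moreover,
\begin{equation}\label{eq:explicit}
d_k>(2k-1)\ln k-\frac52,
\end{equation}
and $d_k=(2k-1)\ln k-2+o(1)$ as $k\to\infty$.
\end{theorem}

\subsection{Notation and history}
We begin by recalling where \eqref{eq:Phi} comes from, following Achlioptas and Naor~\cite{AN}. Let $n$ be divisible by $k$. Form a multigraph on $n$ vertices with $m=\lfloor dn/2\rfloor$ edges by choosing all $2m$ endpoints independently and uniformly, and let $Z$ be the number of its proper balanced $k$-colourings. A given balanced colouring is proper on a random edge with probability $r/k$. Two of them with overlap $A$ are both proper on it with probability
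\[
1-\frac2k+\frac1{k^2}\sum_{i,j}A_{ij}^2=\frac{r^2+V(A)}{k^2}.
\]
Hence
\begin{equation}\label{eq:ratio}
\frac{\E Z^2}{(\E Z)^2}=\sum_A P_n(A)\Big(1+\frac{V(A)}{r^2}\Big)^m,
\qquad
P_n(A)=\frac{\big((n/k)!\big)^{2k}}{n!\prod_{i,j}(A_{ij}n/k)!},
\end{equation}
where $A$ runs over all possible overlaps. By Stirling's formula, the term belonging to $A$ is $\exp(n\Phi_d(A)+O(\ln n))$, uniformly in $A$. So the ratio grows exponentially as soon as $d>d_k$. The difficulty is to show that no less symmetric matrix makes this happen earlier.

The chromatic number of $G(n,d/n)$ has been studied since the work of Erd\H os and R\'enyi~\cite{ER}. The first moment method shows that this graph is a.a.s.\ not $k$-colourable if
\begin{equation}\label{eq:first}
d>\frac{2\ln k}{\ln(k/r)},
\end{equation}
and thus if $d\geq(2k-1)\ln k$. Sharper bounds in this direction are due to Ayre, Coja-Oghlan and Greenhill~\cite{ACG}, who also survey the subject.

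In the opposite direction, Achlioptas and Naor~\cite{AN} proved $k$-colourability for $d<2r\ln r$. They discarded the column constraints and maximised $\Phi_d$ over all row-stochastic matrices. Their argument reaches
\begin{equation}\label{eq:AN}
d<\frac{2r^3\ln r}{r^2-1},
\end{equation}
which leaves a gap of about $\ln k+2$ to \eqref{eq:first}. The same optimisation underlies the results of Achlioptas and Moore~\cite{AM} and of Kemkes, P\'erez-Gim\'enez and Wormald~\cite{KPW} on random regular graphs. Banks, Moore, Neeman and Netrapalli~\cite{BMNN} applied it to \eqref{eq:Philambda}, which is the exponent for the symmetric stochastic block model with second eigenvalue $\lambda$. Theorem~\ref{th:main} covers the whole disassortative range $-1/r\leq\lambda<0$ of that model.

Later, Coja-Oghlan and Vilenchik~\cite{CV} avoided the maximisation over all doubly stochastic matrices by counting only colourings with a suitable cluster structure. They obtained $k$-colourability up to $(2k-1)\ln k-2\ln2-o(1)$, which exceeds $d_k$ for sufficiently large $k$. As noted in~\cite{ACG}, the error term is not explicit, so this gives no improvement for any specified $k$. The condensation threshold, below which the graph is $k$-colourable, was characterised for all $k$ by Coja-Oghlan, Krzakala, Perkins and Zdeborov\'a~\cite{CKPZ} through an infinite-dimensional variational problem. For $k=3$, an algorithm of Achlioptas and Moore~\cite{AM3} succeeds up to $d=4.03$, which is better than $d_3$.

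To our knowledge, \eqref{eq:AN} has remained the best explicit bound for every $k\geq4$. Theorem~\ref{th:colour} improves it for each such $k$; see Table~\ref{tab} and the end of Section~\ref{sec:completion}. The gap to \eqref{eq:first} is now less than $\frac52$ for all $k$.\footnote{A limiting gap of $1$ is anticipated in \cite[Section~7]{AM}. By Theorem~\ref{th:colour}, the limit is $1$ in terms of the edge density $d/2$, and $2$ in terms of $d$.} In particular, the chromatic number of $G(n,d/n)$ is a.a.s.\ equal to $k$ whenever
\[
(2k-3)\ln(k-1)\leq d\leq(2k-1)\ln k-\frac52 .
\]

\begin{table}[ht]
\begin{tabular}{l|cccccc}
$k$&3&4&5&6&7&10\\\hline
bound \eqref{eq:AN}&3.69&7.41&11.82&16.76&22.11&40.04\\
$d_k$&3.82&7.81&12.50&17.69&23.26&41.70\\
bound \eqref{eq:first}&5.41&9.63&14.42&19.65&25.24&43.70
\end{tabular}
\medskip
\caption{Numerical values, truncated to two decimals.}\label{tab}
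\end{table}

\subsection{Ingredients of the proof}
For $\ba\in\R^k$, write $\av{\ba}$ for the mean of its coordinates and $\Var(\ba)=\av{\ba^2}-\av{\ba}^2$. Functions are applied to vectors coordinatewise. By a \emph{row} we mean a nonnegative vector $\ba$ with $\av\ba=1$. Its variance is $r\theta^2$ for a unique $\theta\in[0,1]$. A \emph{$\theta$-spike} is a permutation of the row
\[
(1+r\theta,1-\theta,\ldots,1-\theta),
\]
which has $\Var(\ba)=r\theta^2$ and $\av{\ba\ln\ba}=D(\theta)$.

Given a doubly stochastic matrix $A$, let $\ba_1,\ldots,\ba_k$ be the rows of $kA$, and let $\bv$ be the vector with coordinates $v_i=\Var(\ba_i)$. Set
\[
c=\frac d2,\qquad T(v)=c\ln\Big(1+\frac v{r^2}\Big),\qquad F(\theta)=D(\theta)-T(r\theta^2)=-\Phi_d(A_\theta).
\]
Then
\begin{equation}\label{eq:rows}
\Phi_d(A)=T(\av\bv)-\frac1k\sum_{i=1}^k\av{\ba_i\ln\ba_i}.
\end{equation}

If $T$ were linear, the rows could be optimised separately. As $T$ is concave, a matrix may profit from having rows of unequal variance, by an amount of at most $\frac c{2r^4}\Var(\bv)$. We use the column constraints to bound $\Var(\bv)$ by a sum of terms that each depend on one row. The first step, carried out in Section~\ref{sec:reduction}, shows that spikes are still optimal when such a term is included. Its case $\gamma=0$ appears in~\cite{AN}.

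\begin{proposition}\label{prop:reduction}
Let $0\leq\gamma\leq k\ln r/r^4$, $\sigma\leq k$ and $\theta\in[0,1]$. Among rows $\ba$ of variance $r\theta^2$, the minimisers of
\[
\av{\ba\ln\ba}-\frac\gamma2\Var(\ba^2-\sigma\ba)
\]
are precisely the $\theta$-spikes.
\end{proposition}

What is left is a problem in one variable, which we treat in Section~\ref{sec:spikes}.

\begin{proposition}\label{prop:spikes}
Let $d\geq d_k$. Then the minimum of $F$ on $[0,1]$ is attained at some $\tau\in(0,1)$, and the following hold for all $\theta\in[0,1]$.
\begin{enumerate}
\item[(i)] If $c<k\ln r$, then
\[
F(\theta)-F(\tau)\geq\frac{c(r-1)^2}{2r^3}\,\theta^2(\theta-\tau)^2 .
\]
\item[(ii)] If $c\geq k\ln r$, then
\[
D(\theta)\geq D(\tau)+T'(r\tau^2)(r\theta^2-r\tau^2),
\]
and the inequality is strict unless $\theta\in\{0,\tau\}$.
\end{enumerate}
\end{proposition}

The bound on $\Var(\bv)$ is proved in Section~\ref{sec:columns}. We will choose its parameter $\sigma$ so that the right-hand side vanishes when all rows are $\tau$-spikes.

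\begin{proposition}\label{prop:columns}
Let $A$ be doubly stochastic. After replacing $A$ by its transpose if necessary, we have, for every $\sigma\in\R$,
\[
\Var(\bv)\leq\frac1k\sum_{i=1}^k\Var(\ba_i^2-\sigma\ba_i).
\]
\end{proposition}

Both theorems are deduced in Section~\ref{sec:completion}.

\section{Reduction to rows with two values}\label{sec:reduction}

The first two moments of the rows in Proposition~\ref{prop:reduction} are fixed, and so is $\av{\ba^2-\sigma\ba}$. It is therefore equivalent to minimise $\av{\varphi(\ba)}$, where
\[
\varphi(t)=t\ln t-\frac\gamma2(t^2-\sigma t)^2 .
\]
As in the classical theory of moment problems~\cite{KS}, we compare $\varphi$ with an interpolating polynomial. The usual argument needs $\varphi'''$ to have constant sign, which may fail here when $k$ is large. The particular divided difference that we require does have constant sign.

\begin{lemma}[Sign of the interpolation error]\label{lem:sign}
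Let $\gamma$ and $\sigma$ be as in Proposition~\ref{prop:reduction}. If $0<q\leq1$, $p>0$ and $t\geq0$, then the divided difference $\varphi[q,q,p,t]$ is negative.
\end{lemma}

\begin{proof}
Put $w=(2q+p+t)/4$. The third divided difference of $x\mapsto(x^2-\sigma x)^2$ at the given nodes is $4w-2\sigma$. From
\[
x\ln x=\int_0^\infty\Big(\frac x{1+s}-1+\frac s{s+x}\Big)\dd s\qquad(x\geq0),
\]
we see that the divided difference of $x\ln x$ is $-L$, where
\[
L=\int_0^\infty\frac{s\dd s}{(s+q)^2(s+p)(s+t)}>0 .
\]
Thus $\varphi[q,q,p,t]\leq-L+\gamma(k-2w)$, and we may assume $k>2w$. As $\gamma k^3\leq h(r):=(1+1/r)^4\ln r$, it suffices to prove that
\begin{equation}\label{eq:goal}
\frac{k^3L}{k-2w}>h(r).
\end{equation}

Suppose first that $r\leq50$. The inequality between arithmetic and geometric means gives
\[
L\geq\int_0^\infty\frac{s\dd s}{(s+w)^4}=\frac1{6w^2}
\qquad\text{and}\qquad w^2(k-2w)\leq\frac{k^3}{27},
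\]
so the left-hand side of \eqref{eq:goal} is at least $9/2$. The derivative $h'(r)$ has the sign of $r+1-4\ln r$, a convex function which is negative at $r=3$. Hence the maximum of $h$ on $[3,50]$ is attained at an endpoint. Since $h(2)<3.6$, $h(3)<3.5$ and $h(50)<4.3$, inequality \eqref{eq:goal} follows.

Now let $r>50$. By the same inequality between means,
\[
(s+p)(s+t)(k-2w)\leq\tfrac12(s+p)(s+t)(2k-p-t)\leq\tfrac4{27}(s+k)^3 .
\]
Using $q\leq1$ and $(1+s/k)^{-3}\geq1-3s/k$, we obtain
\[
\frac{k^3L}{k-2w}\geq\frac{27}4\int_0^{k/3}\frac{s}{(s+1)^2}\Big(1-\frac{3s}k\Big)\dd s
\geq\frac{27}4\Big(\ln\frac k3-2\Big).
\]
As $\ln k>3.9$, this exceeds $1.09\ln k$, which is larger than $h(r)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
For $\theta\in\{0,1\}$, every row of variance $r\theta^2$ is a $\theta$-spike. Let $0<\theta<1$, and put $p=1+r\theta$, $q=1-\theta$. By the Cauchy--Schwarz inequality, each coordinate $a_j$ of such a row satisfies
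\[
(a_j-1)^2=\Big(\sum_{l\neq j}(a_l-1)\Big)^2\leq r\big(kr\theta^2-(a_j-1)^2\big),
\]
whence $a_j\leq p$.

Let $H$ be the polynomial of degree at most two that agrees with $\varphi$ at $p$ and $q$ and has $H'(q)=\varphi'(q)$. By Lemma~\ref{lem:sign},
\[
\varphi(t)-H(t)=(t-q)^2(t-p)\,\varphi[q,q,p,t]\geq0\qquad(0\leq t\leq p),
\]
with equality exactly for $t\in\{p,q\}$. The mean $\av{H(\ba)}$ depends only on $\theta$. So $\av{\varphi(\ba)}$ is minimal exactly when all coordinates of $\ba$ lie in $\{p,q\}$. Since $\av\ba=1$, this means that $\ba$ is a $\theta$-spike.
\end{proof}

\section{Rows with two values}\label{sec:spikes}

Proposition~\ref{prop:spikes} will follow from the uniform convexity of $g(\theta):=D(\theta)/\theta^2$. In terms of
\[
\eta(z)=\frac{(1+z)\ln(1+z)-z}{z^2}=\int_0^1\frac{1-u}{1+zu}\dd u\qquad(z\geq-1),
\]
we have
\begin{equation}\label{eq:g}
g(\theta)=\frac{r^2\eta(r\theta)+r\eta(-\theta)}k .
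\end{equation}
Thus $g$ is continuous on $[0,1]$ and smooth on $[0,1)$, and $g'(0)=-r(r-1)/6<0$. Furthermore,
\[
D'(\theta)=\frac rk\ln\frac{1+r\theta}{1-\theta}.
\]
At $\theta_0:=1-1/r$, this gives $\theta_0D'(\theta_0)=2D(\theta_0)=2(r-1)\ln r/k$. Consequently,
\begin{equation}\label{eq:theta0}
g'(\theta_0)=0,\qquad g_0:=g(\theta_0)=\frac{r^2\ln r}{r^2-1}.
\end{equation}
It is known that $g$ is minimal at $\theta_0$: this is a form of the Kearns--Saul inequality~\cite{KeS}, and it is the origin of the constant in \eqref{eq:AN}. We need the following stronger statement.

\begin{lemma}[Uniform convexity]\label{lem:convex}
For $0\leq\theta<1$,
\[
g''(\theta)\geq\kappa:=\frac{k(r-1)^2\ln r}{r^3}.
\]
\end{lemma}

\begin{proof}
By continuity, we may assume $\theta>0$. In view of \eqref{eq:g}, the claim reads
\begin{equation}\label{eq:W}
W_r(\theta):=r^3\eta''(r\theta)+\eta''(-\theta)\geq(1-r^{-2})^2\ln r .
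\end{equation}
Since
\[
\eta''(z)=2\int_0^1\frac{u^2(1-u)}{(1+zu)^3}\dd u,
\]
the function $W_r$ is convex. The probability density $12u^2(1-u)$ has mean $3/5$, so two applications of Jensen's inequality yield
\[
W_r(\theta)\geq\frac16\Big(\frac1r+\frac{3\theta}5\Big)^{-3}+\frac16\Big(1-\frac{3\theta}5\Big)^{-3}\geq\frac83\Big(\frac r{r+1}\Big)^3 .
\]
For $r=2,3,4$, the last expression exceeds $0.79$, $1.12$, $1.36$, respectively, while the right-hand side of \eqref{eq:W} is below $0.40$, $0.87$, $1.22$. This settles these cases.

We now treat $r\geq5$ as a real variable and show that $W_r(\theta)>\ln r$. Define
\begin{align*}
\ell(z)&=z^3\eta''(z)=\Big(2+\frac6z\Big)\ln(1+z)-6+\frac z{1+z},\\
\mu(z)&=z\ell'(z)=\frac{2z+6}{1+z}+\frac z{(1+z)^2}-\frac{6\ln(1+z)}z=\frac2z\int_0^z\Big(\frac y{1+y}\Big)^3\dd y .
\end{align*}
Then
\[
W_r(\theta)=\frac{\ell(r\theta)-\ell(-\theta)}{\theta^3},\qquad
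W_r'(\theta)=\frac{\mu(r\theta)-\mu(-\theta)}{\theta^4}-\frac{3W_r(\theta)}\theta .
\]
With errors below $10^{-5}$,
\[
\ell(3)=0.29518,\quad \ell(-\tfrac35)=-0.16967,\quad \mu(3)=0.41491,\quad \mu(-\tfrac35)=-0.91291 .
\]
Hence $W_5(\frac35)>2.15$ and $-0.52<W_5'(\frac35)<0$. By convexity, $W_5>1.9$ on $(0,1)$. Next,
\[
r\,\frac{\partial W_r(\theta)}{\partial r}=\frac{\mu(r\theta)}{\theta^3}=\frac2r\int_0^r\Big(\frac s{1+s\theta}\Big)^3\dd s\geq\mu(r).
\]
The integral formula shows that $\mu$ is increasing on $(0,\infty)$, and the closed form gives $\mu(5)>0.65$ and $\mu(10)>1$. Integrating with respect to $\ln r$, we conclude that
\[
W_r(\theta)-\ln r>1.9-\ln5-0.35\ln2>0\qquad(r\geq5).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:concave}
The function $b(\theta)=\theta^{-2}\ln(1+\theta^2/r)$ is concave on $[0,1]$.
\end{lemma}

\begin{proof}
We have $b(\theta)=\int_0^1(r+u\theta^2)^{-1}\dd u$. As $r\geq2$ and $\theta\leq1$,
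\[
b''(\theta)=2\int_0^1\frac{u(3u\theta^2-r)}{(r+u\theta^2)^3}\dd u
\leq2\int_0^1\frac{u(3u-2)}{(r+u\theta^2)^3}\dd u
\leq2\int_0^1\frac{u(3u-2)}{(r+\frac23\theta^2)^3}\dd u=0 .
\]
Both inequalities hold pointwise under the integral sign.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spikes}]
The quotient in \eqref{eq:dk} is $2g/b$. It is continuous on $[0,1]$ and has negative derivative at $0$, because $g'(0)<0=b'(0)$. So the infimum is attained at a positive point, and at that point $F\leq0=F(0)$. Also, $F'(\theta)\to\infty$ as $\theta\to1$. Therefore $F$ has a minimiser $\tau\in(0,1)$, and
\[
F(\tau)\leq0,\qquad F'(\tau)=0 .
\]

For (i), write $F(\theta)=\theta^2f(\theta)$ with $f=g-cb$. Lemmas~\ref{lem:convex} and~\ref{lem:concave} give $f''\geq\kappa$. Moreover, $f(\tau)\leq0$ and $\tau f'(\tau)=-2f(\tau)$. By Taylor's formula,
\begin{align*}
F(\theta)-F(\tau)&\geq\theta^2\Big(f(\tau)-\frac{2f(\tau)}\tau(\theta-\tau)+\frac\kappa2(\theta-\tau)^2\Big)-\tau^2f(\tau)\\
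&=-\frac{f(\tau)}\tau(\theta-\tau)^2(2\theta+\tau)+\frac\kappa2\theta^2(\theta-\tau)^2 .
\end{align*}
The first term is nonnegative, and $\kappa\geq c(r-1)^2/r^3$ when $c<k\ln r$. This proves (i).

For (ii), we first check that $\tau\geq\theta_0$. By \eqref{eq:theta0},
\[
g_0(r+\theta_0^2)=\Big(k-\frac{r-2}{r^2-1}\Big)\ln r\leq c,
\]
so $g_0\theta^2-T(r\theta^2)$ is strictly decreasing on $[0,\theta_0]$. The function $D(\theta)-g_0\theta^2$ is nonnegative and vanishes at $\theta_0$. Their sum is $F$, and hence $F(\theta)>F(\theta_0)$ for $\theta<\theta_0$.

It follows that $\tau\geq\theta_0$ and $g'(\tau)\geq0$. Since $g$ is strictly convex,
\[
D(\theta)\geq\theta^2\big(g(\tau)+g'(\tau)(\theta-\tau)\big),
\]
with equality only for $\theta\in\{0,\tau\}$. The right-hand side is a convex function of $v=r\theta^2$, as the coefficient of $\theta^3$ is nonnegative. At $v=r\tau^2$, it has value $D(\tau)$ and slope $D'(\tau)/(2r\tau)=T'(r\tau^2)$. Bounding it from below by its tangent gives (ii).
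\end{proof}

\section{The column constraints}\label{sec:columns}

The point of the function $t^2-\sigma t$ is that its mean over a column of $kA$ is the variance of that column, up to an additive constant.

\begin{proof}[Proof of Proposition~\ref{prop:columns}]
Let $w_j$ be the variance of the $j$th column of $kA$, and let $\bw=(w_1,\ldots,w_k)$. Transposition exchanges $\bv$ and $\bw$, so we may assume that $\Var(\bv)\leq\Var(\bw)$. Every column of $kA$ has mean $1$. Therefore the $j$th coordinate of the vector $\frac1k\sum_i(\ba_i^2-\sigma\ba_i)$ is $w_j+1-\sigma$. The variance is a convex function on $\R^k$, and so
\[
\Var(\bw)=\Var\Big(\frac1k\sum_{i=1}^k(\ba_i^2-\sigma\ba_i)\Big)\leq\frac1k\sum_{i=1}^k\Var(\ba_i^2-\sigma\ba_i).\qedhere
\]
\end{proof}

\section{Completion of the proofs}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Assume first that $d\geq d_k$, and take $\tau$ from Proposition~\ref{prop:spikes}. Let $A$ maximise $\Phi_d$, so that
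\begin{equation}\label{eq:max}
\Phi_d(A)\geq\Phi_d(A_\tau)=-F(\tau).
\end{equation}
Both $\Phi_d$ and the desired conclusion are invariant under transposition. We may thus assume that $A$ satisfies the inequality of Proposition~\ref{prop:columns}. Write $v_i=r\theta_i^2$ with $\theta_i\in[0,1]$.

It is enough to show that all rows of $kA$ are $\theta$-spikes with a common $\theta$. Indeed, then $A=\theta P+(1-\theta)J$, where each row of $P$ is a standard basis vector. If $\theta>0$, the column sums force $P$ to be a permutation matrix.

Suppose that $c<k\ln r$. Put $\gamma=c/r^4$ and $\sigma=2+(r-1)\tau$; these are admissible in Proposition~\ref{prop:reduction}. On the two values of a $\theta$-spike $\ba$, the function $t^2-\sigma t$ agrees with an affine function of slope $(1+r\theta)+(1-\theta)-\sigma=(r-1)(\theta-\tau)$. Hence
\begin{equation}\label{eq:spikevar}
\Var(\ba^2-\sigma\ba)=r(r-1)^2\theta^2(\theta-\tau)^2 .
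\end{equation}
The function $T(v)+\gamma v^2/2$ is strictly convex on $[0,\infty)$, so
\begin{equation}\label{eq:jensen}
T(\av\bv)\leq\av{T(\bv)}+\frac\gamma2\Var(\bv),
\end{equation}
with equality only if all $v_i$ coincide. Now combine \eqref{eq:rows}, \eqref{eq:jensen} and Proposition~\ref{prop:columns}. Then apply Proposition~\ref{prop:reduction} together with \eqref{eq:spikevar}, and finally Proposition~\ref{prop:spikes}(i):
\begin{align*}
\Phi_d(A)&\leq\frac1k\sum_{i=1}^k\Big(T(v_i)+\frac\gamma2\Var(\ba_i^2-\sigma\ba_i)-\av{\ba_i\ln\ba_i}\Big)\\
&\leq\frac1k\sum_{i=1}^k\Big(\frac{c(r-1)^2}{2r^3}\theta_i^2(\theta_i-\tau)^2-F(\theta_i)\Big)\leq-F(\tau).
\end{align*}
By \eqref{eq:max}, equality holds at each step. So the $\theta_i$ coincide, and every $\ba_i$ is a spike.

Suppose next that $c\geq k\ln r$. Proposition~\ref{prop:reduction} with $\gamma=0$ and Proposition~\ref{prop:spikes}(ii) give
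\[
\Phi_d(A)\leq T(\av\bv)-\frac1k\sum_{i=1}^kD(\theta_i)
\leq T(\av\bv)-T'(r\tau^2)(\av\bv-r\tau^2)-D(\tau)\leq-F(\tau),
\]
where the last step uses the concavity of $T$. Again, equality holds throughout. The three equalities imply, in turn, that every $\ba_i$ is a spike, that $\theta_i\in\{0,\tau\}$, and that $\av\bv=r\tau^2$. Hence $\theta_i=\tau$ for all $i$.

This settles the case $d\geq d_k$. For $d=d_k$, we have $F\geq0$ by \eqref{eq:dk}, and therefore $\Phi_{d_k}\leq0$. Thus, for $d<d_k$,
\begin{equation}\label{eq:below}
\Phi_d(A)\leq-\frac{d_k-d}2\ln\Big(1+\frac{V(A)}{r^2}\Big)
\end{equation}
for every doubly stochastic $A$. Since $V(A)=\sum_{i,j}(A_{ij}-1/k)^2$, the only maximiser is $J=A_0$.

It remains to consider \eqref{eq:Philambda}. With $u(A)=\ln(1+V(A)/r^2)$, we can write
\[
\Phi_{d,\lambda}(A)=\psi(u(A))-I(A),\qquad \psi(u)=\frac d2\ln\big(1-\lambda^2r^2+\lambda^2r^2e^u\big).
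\]
As $0<\lambda^2r^2\leq1$, the function $\psi$ is convex and $\psi'>0$. Let $A^*$ maximise $\Phi_{d,\lambda}$, and put $d^*=2\psi'(u(A^*))$. By convexity, $A^*$ also maximises $\Phi_{d^*}-\Phi_{d,\lambda}$. Hence it maximises $\Phi_{d^*}$, and it has the required form.
\end{proof}

\begin{remark}
Some restriction on $\lambda$ is necessary. Take $d=\lambda=1$ and let $k\to\infty$. From $D(\theta)\geq\theta\ln k-\ln2$, we get $\Phi_{1,1}(A_\theta)\leq\frac12\ln k-\ln\ln k+O(1)$ for all $\theta$. On the other hand, the direct sum of an identity block of size $\lceil k/\ln k\rceil$ and a flat block has $I=O(1)$, and its value is $\frac12\ln k-\frac12\ln\ln k+O(1)$.
\end{remark}

The passage from \eqref{eq:below} to colourability follows~\cite{AN}. It uses the sharp threshold theorem of Achlioptas and Friedgut~\cite{AF}: for each $k\geq3$, there is a sequence $t_n$ such that, for every $\varepsilon>0$, the graph $G(n,(t_n-\varepsilon)/n)$ is a.a.s.\ $k$-colourable, while $G(n,(t_n+\varepsilon)/n)$ is a.a.s.\ not.

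\begin{proof}[Proof of Theorem~\ref{th:colour}]
Let $d<d_k$. Since $V\leq r$, inequality \eqref{eq:below} gives $\Phi_d\leq-\alpha V$ for some $\alpha>0$. An overlap with an entry below $1/(2k)$ has $V(A)\geq1/(4k^2)$. There are only polynomially many overlaps, so those of this kind contribute $o(1)$ to \eqref{eq:ratio}. For all others, Stirling's formula gives $P_n(A)=O(n^{-r^2/2}e^{-nI(A)})$. An overlap is determined by its upper left $r\times r$ block, whose entries are multiples of $k/n$. Hence
\[
\frac{\E Z^2}{(\E Z)^2}\leq o(1)+O(n^{-r^2/2})\Big(\sum_{j\in\mathbb Z}e^{-\alpha n(jk/n-1/k)^2}\Big)^{r^2}=O(1).
\]
By the Cauchy--Schwarz inequality, the random multigraph is $k$-colourable with probability bounded away from zero.

The expected number of loops and repeated edges is bounded. Deleting them leaves a simple graph that a.a.s.\ has at least $m-\ln n$ edges, and that is uniformly distributed given its number of edges. So, for every $d'<d$, the graph $G(n,d'/n)$ is $k$-colourable with probability bounded away from zero, as long as $k$ divides $n$. For $d''<d'$ and arbitrary large $n$, we can realise $G(n,d''/n)$ as a subgraph of $G(n',d'/n')$ with $n'=k\lceil n/k\rceil$. Since $d''$ may be arbitrarily close to $d_k$, it follows that $\liminf t_n\geq d_k$. This proves the first assertion.

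We turn to the size of $d_k$. Put $R(\theta)=\sqrt{r^2+r\theta^2}$. The inequalities $\sqrt{1+u}\leq u/\ln(1+u)\leq1+u/2$, valid for $u>0$, show that
\begin{equation}\label{eq:sandwich}
2g(\theta)R(\theta)\leq\frac{2D(\theta)}{\ln(1+\theta^2/r)}\leq(2r+1)g(\theta).
\end{equation}
The function $R$ is convex, $R\geq r$, and $0\leq R'(\theta_0)\leq\theta_0$. With $\delta=|\theta-\theta_0|$, Lemma~\ref{lem:convex} and \eqref{eq:theta0} give
\[
2g(\theta)R(\theta)\geq2g_0R(\theta_0)-2g_0\theta_0\delta+\kappa r\delta^2
\geq g_0\Big(2R(\theta_0)-\frac{g_0\theta_0^2}{\kappa r}\Big).
\]
Here
\[
\frac{g_0\theta_0^2}{\kappa r}=\frac{r^2}{k^2(r-1)}\leq\frac1r,
\qquad
4R(\theta_0)^2=(2r+1)^2-9+\frac4r\geq\Big(2r+1-\frac9{4r}\Big)^2 .
\]
Since $2r+1-\frac{13}{4r}\geq(1-r^{-2})(2r+1-\frac5{4r})$, we arrive at
\begin{equation}\label{eq:dkbounds}
\Big(2r+1-\frac5{4r}\Big)\ln r\leq d_k\leq(2r+1)\frac{r^2\ln r}{r^2-1},
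\end{equation}
the upper bound being \eqref{eq:sandwich} at $\theta_0$. Finally,
\[
(2r+1)\ln r=(2k-1)\ln k-2\sum_{j=0}^\infty\frac{(2r+1)^{-2j}}{2j+1}.
\]
The subtracted term decreases to $2$ as $r\to\infty$, and it equals $5\ln\frac32<2.03$ at $r=2$. Also, $\frac{5\ln r}{4r}\leq\frac5{4e}<0.46$. Thus \eqref{eq:dkbounds} yields both \eqref{eq:explicit} and the asymptotic formula.
\end{proof}

The infimum in \eqref{eq:dk} is attained at a positive $\theta$, where $R(\theta)>r$. So \eqref{eq:sandwich} also gives $d_k>2rg_0$, that is, $d_k$ exceeds the bound \eqref{eq:AN} for every $k\geq3$.

\end{document}
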